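# Non-Markovianity, entropy production, and optimal transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how little entropy can be produced when a massive Brownian particle with memory friction is carried between two position distributions, in a given time, by an arbitrary non-linear force. The answer is governed by the capacity $C$ of the memory kernel. The least entropy production lies between a Schrödinger transport cost and $\mathcal W^2/2TC$, where $\mathcal W$ is the Wasserstein distance. Neither bound can be improved in terms of $C$. They coincide for translations, and for bi-Lipschitz deformations they differ by at most a constant independent of kernel, mass, temperature and duration. The pulled harmonic model, earlier reported to produce no entropy, produces the least amount compatible with its mean motion. Finite-time transport with vanishing entropy production is possible exactly when $C=\infty$.

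## 1. Introduction

The Jarzynski equality [1] survives when the friction has memory [2,3], and it forces the mean dissipated work to be non-negative. It does not say how much must be dissipated when a task has to be completed in a given time. Without memory the answer is known. Changing the position distribution by a Wasserstein distance $\mathcal W$, in a time $t$ and with friction $\gamma$, produces an entropy of at least $\gamma\mathcal W^2/Tt$ [4,5].

Martins et al. [6] studied a pulled particle with an exponential memory kernel. They concluded that the harmonic model produces no entropy under any protocol, that a quartic term restores the production, and that the kernel pumps information back from the bath. Here we examine these questions for general potentials and kernels. The first conclusion needs a correction: the entropy of the particle is independent of the protocol, but the heat is not.

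Dissipation and optimal pulling with memory are well understood for harmonic traps [7–10]. For general potentials, the closest work is that of Funo, Vu and Saito [11], based on Markovian embedding (see also [12]). For inertial particles they bound the currents induced by the bath. For overdamped particles they obtain a Wasserstein speed limit, whose coefficient is the instantaneous part of the friction. The memory kernel does not enter that coefficient, and the model of [6] has no instantaneous friction.

Our main result is a speed limit set by the kernel itself, together with matching protocols. The least entropy production needed to take the distribution $\rho_0$ to $\rho_f$ obeys

$$
B_{TC}(\rho_0,\rho_f)\;\le\;\Sigma_{\min}\;\le\;\frac{\mathcal W^2(\rho_0,\rho_f)}{2TC}. \tag{1}
$$

The capacity $C$ and the cost $B$ are defined in Eqs. (5) and (15). The lower bound holds for every continuous kernel. The upper bound holds for kernels of class $C^2$ on $[0,t]$, with a cusp at the origin allowed. Both are valid at any mass and arbitrarily far from equilibrium.

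In section 2, we define the model and the capacity. In section 3, we revisit the linear model and show that memory can beat the Markovian limit. In section 4, we derive the lower bounds. In section 5, we obtain the upper bound and show that both sides of Eq. (1) are optimal. Section 6 contains our conclusions, and the longer arguments are in the appendices.

## 2. The non-Markovian model

### 2.1 Model

For $0\le s\le t$, and with $k_B=1$, the particle obeys

$$
\dot x=v,\qquad m\dot v=F(x,s)-\int_0^s\phi(s-u)\,v(u)\,du+\xi(s). \tag{2}
$$

The kernel $\phi$ is continuous, even and positive definite, with $\phi(0)>0$. The noise is Gaussian, centered and independent of $(x_0,v_0)$, with $\langle\xi(s)\xi(u)\rangle=T\phi(s-u)$. We write $p_s$ for the law of $(x,v)$ at time $s$, and $\rho_s$ for that of $x$. The density $p_0$ has finite entropy and finite moments of all orders.

A protocol is a force $F=-\partial_xU+f$, piecewise continuous in $s$ and $C^1$ in $x$. We require $U$ to be $C^1$, with

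$$
U\ge0,\qquad |\partial_sU|\le c(1+U),\qquad |f|\le c(1+|x|),
$$

and $U$ and $\partial_xF$ to be polynomially bounded in $x$. Throughout, $c$ denotes an unspecified constant.

By an *equilibrium start* we mean $p_0\propto e^{-(mv^2/2+U_0)/T}$, where $U_0$ is a smooth potential of this class with $|U_0'|\le c(1+U_0)$. The model of [6] has an equilibrium start, with

$$
\phi(s)=\frac\gamma\tau e^{-|s|/\tau},\qquad F=-kx-k_3x^3+k_2L(s),\qquad k=k_1+k_2 .
$$

### 2.2 Entropy budget

The mean heat given to the bath is

$$
Q=\Big\langle\tfrac12\mathcal E[x]-\int_0^t\xi v\,ds\Big\rangle,\qquad 
\mathcal E[x]=\int_0^t\!\!\int_0^t\phi(s-u)\,\dot x(s)\dot x(u)\,ds\,du. \tag{3}
$$

With $S$ the Shannon entropy, the entropy produced is, as in [6,11],

$$
\Sigma=S(p_t)-S(p_0)+Q/T. \tag{4}
$$

Let $D$ denote the relative entropy. For an equilibrium start, the mean dissipated work equals $T\Sigma+TD(p_t\|p_t^{\rm eq})$, where $p_t^{\rm eq}$ is the Gibbs state of the final potential. Every lower bound on $\Sigma$ therefore sharpens the inequality implied by the Jarzynski equality.

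Given $\rho_f$ with finite variance, we define $\Sigma_{\min}$ as the infimum of $\liminf\Sigma$ over all sequences of protocols of duration $t$ for which $\rho_t\to\rho_f$ weakly. The final velocities are left free. The squared Wasserstein distance $\mathcal W^2(\rho,\rho')$ is the least value of $\langle(X-X')^2\rangle$ with $X\sim\rho$ and $X'\sim\rho'$.

### 2.3 Capacity of the kernel

We define $C\in(0,\infty]$ by

$$
\frac1C=\inf\big\{\mathcal E[\theta]:\ \theta\text{ smooth},\ \theta(0)=0,\ \theta(t)=1\big\}. \tag{5}
$$

This variational problem is classical in statistics [13]. It also appears in optimal trading [14] and in harmonic pulling [9].

Let $\mathcal H$ be the Hilbert space spanned by the random variables $b_s=\xi(s)/\sqrt T$, $0\le s\le t$, with the covariance as scalar product. Then $(b_s,b_u)=\phi(s-u)$ and $\mathcal E[\theta]=|\int b_s\dot\theta\,ds|^2$.

If $C<\infty$, the linear functional $\int b_s\dot\theta\,ds\mapsto\int\dot\theta\,ds$ has norm $\sqrt C$. By the Riesz theorem there is an $h\in\mathcal H$ with

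$$
(h,b_s)=1\quad(0\le s\le t),\qquad |h|^2=C. \tag{6}
$$

The first condition determines $h$. For the exponential kernel it is met by $h=(\tau b_0+\tau b_t+\int_0^tb_s\,ds)/2\gamma$, which gives

$$
C=\frac{t+2\tau}{2\gamma}. \tag{7}
$$

## 3. Non-Markovian linear model

### 3.1 Pulling the trap

Take an equilibrium start and a $C^2$ path $\mu(s)$ with $\mu(0)=\dot\mu(0)=0$. We move the trap rigidly and add a uniform compensating force, as in shortcuts to adiabaticity [15]:

$$
F(x,s)=-U_0'\big(x-\mu(s)\big)+m\ddot\mu(s)+\int_0^s\phi(s-u)\dot\mu(u)\,du. \tag{8}
$$

Then $x-\mu$ solves the undriven equation. It stays in equilibrium (Appendix A) and exchanges no heat on average. The cross terms in Eq. (3) have zero mean, so

$$
S(p_t)=S(p_0),\qquad \Sigma=\frac{\mathcal E[\mu]}{2T}. \tag{9}
$$

The harmonic model, $k_3=0$, has the form (8) for every continuous $L$. The path $\mu$ solves $m\ddot\mu+\int_0^s\phi(s-u)\dot\mu(u)\,du+k\mu=k_2L$. Multiplying by $\dot\mu$ and integrating gives

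$$
T\Sigma=\int_0^t k_2L\dot\mu\,ds-\tfrac12m\dot\mu(t)^2-\tfrac12k\mu(t)^2 .
$$

For the protocol $L=L_0(1-e^{-s/\lambda})$ of [6], the Laplace transform of $\dot\mu$ is $k_2L_0/[(1+\lambda z)R(z)]$, where $R(z)=mz^2+\gamma z/(1+\tau z)+k$. Hence

$$
\Sigma(t\to\infty)=\frac{k_2^2L_0^2}{2T}\left(\frac1k-\frac1{R(1/\lambda)}\right)>0. \tag{10}
$$

The harmonic model thus produces entropy, in agreement with [7,8]. We shall see in section 4.4 in what sense it is nevertheless special.

### 3.2 Changing the stiffness: the information pump

For slow driving, Eq. (7) might suggest that the Markovian limit $\gamma\mathcal W^2/Tt$ survives. To test this, we take the harmonic model with exponential kernel, $L=0$ and stiffness $k(1+\epsilon s/t)$.

The normalized equilibrium autocorrelation $\Lambda(s)$ of $x$ has the Laplace transform

$$
\frac{m\tau z^2+mz+\gamma}{m\tau z^3+mz^2+(\gamma+k\tau)z+k}.
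$$

Parseval's formula and a residue calculation give

$$
I=\int_0^\infty\Lambda^2ds=\frac{\gamma^2-\gamma k\tau+k^2\tau^2+mk}{2k\gamma}.
$$

The model is a linear Markov system with one auxiliary variable, so its covariance is analytic in $\epsilon$. The fluctuation-response relation and Wick's formula yield

$$
\langle x^2(s)\rangle=\frac Tk\Big[1-\frac\epsilon t\int_0^s(1-\Lambda^2)\,du\Big]+O(\epsilon^2).
$$

The mean work is $(\epsilon k/2t)\int_0^t\langle x^2\rangle ds$, and the free energy changes by $(T/2)\ln(1+\epsilon)$. To order $\epsilon^2$, and then for large $t$, the dissipated work is $\epsilon^2TI/2t$, while $\mathcal W^2=\epsilon^2T/4k$. Therefore

$$
\limsup_{t\to\infty}\,\limsup_{\epsilon\to0}\ \frac{\Sigma}{\gamma\mathcal W^2/Tt}\le\frac{2kI}\gamma=1-\frac{k(\gamma\tau-m-k\tau^2)}{\gamma^2}. \tag{11}
$$

This is below one whenever $m+k\tau^2<\gamma\tau$, and it tends to $3/4$ for $k\tau=\gamma/2$ and $m\to0$. Memory lowers the cost of a change of shape even when $t\gg\tau$. In particular, $\mathcal W^2/2TC$ cannot be a general lower bound.

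## 4. Entropy production for the non-linear model: lower bounds

### 4.1 Bath coordinates

Let $N_a$ be the centered Gaussian law of variance $a$. For random variables $A,Y$ and a reference law $G$, we write

$$
D(Y|A\,\|\,G)=D\big(\mathrm{law}(A,Y)\,\|\,\mathrm{law}(A)\otimes G\big).
$$

To each $g\in\mathcal H$ we attach a bath coordinate

$$
Y_g(s)=\sqrt T\,g-\int_0^s(g,b_u)\,v(u)\,du. \tag{12}
$$

For instance, $Y_{b_s}(s)$ is the total force exerted by the bath. Let $Y$ be any finite family of these coordinates at time $t$, and let $G$ be their Gaussian law at time zero. Then

$$
\Sigma\ge D(Y|x_t,v_t\,\|\,G), \tag{13}
$$

$$
\Sigma\ge\frac{\mathcal E[\langle x\rangle]}{2T}+D\big(Y-\langle Y\rangle\,|\,x_t,v_t\,\|\,G\big). \tag{14}
$$

These inequalities rest on the known representation of entropy production as a system–bath relative entropy [16,17]. We prove them for Eq. (2) in Appendix A.

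### 4.2 A conserved quantity

Suppose $C<\infty$ and choose $g=h$. By Eq. (6), $\dot Y_h=-v$. Hence $x+Y_h$ is conserved along every trajectory, whatever the force:

$$
x_t+Y_h(t)=x_0+\sqrt T\,h\sim\rho_0*N_{TC}.
$$

This leads us to define

$$
B_a(\rho_0,\rho_f)=\inf\big\{D(Y|X\,\|\,N_a):\ X\sim\rho_f,\ X+Y\sim\rho_0*N_a\big\}, \tag{15}
$$

which is the value of the Schrödinger problem [18] between $\rho_f$ and $\rho_0*N_a$. Discarding $v_t$ in Eq. (13) can only lower the relative entropy. Thus, for every protocol,

$$
\Sigma\ge B_{TC}(\rho_0,\rho_t). \tag{16}
$$

If $\rho_t\to\rho_f$ weakly, the pairs $(x_t,Y_h(t))$ are tight, and every limit is admissible in Eq. (15). Relative entropy is jointly lower semicontinuous, so the left side of Eq. (1) follows.

We now make the bound explicit. Talagrand's inequality [19] states that $\mathcal W^2(\nu,N_a)\le2aD(\nu\|N_a)$. Applying it conditionally on $A$ and averaging, we find for any function $X$ of $A$ that

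$$
\mathcal W^2\big(\mathrm{law}(X+Y),\ \mathrm{law}(X)*N_a\big)\le2a\,D(Y|A\,\|\,N_a). \tag{17}
$$

In terms of the Gaussian-smoothed distance $\mathcal W_a(\rho,\rho')=\mathcal W(\rho*N_a,\rho'*N_a)$ [20], this gives

$$
B_a\ge\frac{\mathcal W_a^2}{2a}. \tag{18}
$$

Gaussian convolution is injective, so the right side is positive whenever $\rho_f\ne\rho_0$. We also have $\mathcal W-2\sqrt a\le\mathcal W_a\le\mathcal W$, by the triangle inequality and by adding the same noise to both variables.

A finer estimate holds if the increasing map $M:\mathbb R\to\mathbb R$ carrying $\rho_0$ to $\rho_f$ has slopes $0<r_-\le M'\le r_+$. Let $\Phi'=M$, and let $\Phi^*$ be the Legendre transform of $\Phi$. Then $\Phi''\le r_+$ and $(\Phi^*)''\le1/r_-$. For any coupling $(w,w')$ of the smoothed laws, Young's inequality gives

$$
\langle ww'\rangle\le\langle\Phi(w)\rangle+\langle\Phi^*(w')\rangle\le\langle x_0M(x_0)\rangle+\frac a2\Big(r_++\frac1{r_-}\Big).
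$$

Smoothing raises each second moment by $a$, and $\mathcal W^2=\langle(M(x_0)-x_0)^2\rangle$. Consequently

$$
\mathcal W_a^2\ge\mathcal W^2-a\chi,\qquad \chi=r_++\frac1{r_-}-2. \tag{19}
$$

### 4.3 The exponential kernel

The smoothing variance $TC$ grows with the duration. For the kernel of [6] it can be replaced by the fixed value $a=T\tau/\gamma$. More generally, let $\phi=(\gamma/\tau)e^{-|s|/\tau}+\phi_2$, with $\phi_2$ continuous and positive definite, possibly zero. We split the noise accordingly into independent parts.

We use the approximation of Appendix A, which freezes kernel and noise on $n$ equal time steps and produces an entropy $\Sigma_n$. Let $\gamma Z/\tau$ be the total force of the exponential part, and let $\zeta$ be the bath vector of $\phi_2$, with initial law $G$.

Within a step, $\dot Z=-v$. Thus $y=x+Z$ is conserved, the flow of $\omega=(x,v,Z,\zeta)$ preserves volume, and the heat is the increase of $TZ^2/2a+|\zeta|^2/2$. It follows that

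$$
K=D(Z,\zeta\,|\,x,v\,\|\,N_a\otimes G)
$$

starts at zero and has the same increments as $\Sigma_n$ within each step.

Between steps, $Z$ jumps as in a repeated-interaction model [21]. Put $q=e^{-t/n\tau}$ and $\bar q=\sqrt{1-q^2}$, and let $N\sim N_a$ be the innovation of the noise, which is independent of the past. The new value $Z'$ and an outgoing variable $N'$ are given by the rotation

$$
Z'=qZ+\bar qN,\qquad N'=qN-\bar qZ .
$$

A rotation preserves the joint entropy and the sum of squares. The drop of $K$ at the $i$-th jump is therefore

$$
\sigma_i=S(\omega')-S(\omega)+\frac{\langle Z^2-Z'^2\rangle}{2a}=D(N'|\omega'\,\|\,N_a).
$$

Since $\Sigma_n$ does not jump, $\Sigma_n=K(t)+\sum_i\sigma_i$.

With $\kappa=\bar q/(1+q)$, the rotation also gives $y'-\kappa N'=y+\kappa N$. Let $\nu_i$ be the law of $y$ after $i$ jumps, so that $\nu_0=\rho_0*N_a$, and let $\rho_t^n$ be the final law of $x$. Equation (17) yields

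$$
\mathcal W_{\kappa^2a}^2(\nu_{i-1},\nu_i)\le2\kappa^2a\,\sigma_i,\qquad \mathcal W^2(\nu_{n-1},\rho_t^n*N_a)\le2aK(t).
$$

The triangle and Cauchy–Schwarz inequalities then give

$$
\mathcal W^2_{a+\kappa^2a}(\rho_0,\rho_t^n)\le2a(1+n\kappa^2)\,\Sigma_n .
$$

Here $\kappa^2=\tanh(t/2n\tau)$, and $\limsup\Sigma_n\le\Sigma$ by Appendix A. Letting $n\to\infty$, we obtain for every protocol

$$
\Sigma\ge\frac{\gamma\,\mathcal W^2_{T\tau/\gamma}(\rho_0,\rho_t)}{T\,(t+2\tau)}. \tag{20}
$$

The bound passes to $\Sigma_{\min}$ by lower semicontinuity. Memory can hide changes of shape only on the scale $\sqrt{T\tau/\gamma}$.

### 4.4 The role of the non-linearity

By Eq. (14), the excess $\Sigma-\mathcal E[\langle x\rangle]/2T$ is non-negative in every potential. By Eq. (9), it vanishes for the forces (8). We now show that, for an equilibrium start, no other force makes it vanish at all times $s\le t$.

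Suppose that it does vanish. Set $\mu=\langle x\rangle-\langle x_0\rangle$, $\tilde x=x-\mu$, $\tilde v=v-\dot\mu$ and $\tilde Y_u=Y_{b_u}-\langle Y_{b_u}\rangle$. These obey

$$
m\dot{\tilde v}=F-\langle F\rangle+\tilde Y_s(s),\qquad \partial_s\tilde Y_u=-\phi(s-u)\,\tilde v .
$$

By Eq. (14), for $u\le s$ the pair $(\tilde Y_u(s),\tilde Y_s(s))$ is independent of $(x,v)$, and $\langle\tilde Y_u\tilde Y_s\rangle=T\phi(s-u)$. For any test function $\psi(\tilde x,\tilde v)$ we thus have

$$
0=\frac d{ds}\langle\psi\,\tilde Y_u\rangle=\phi(s-u)\Big\langle\frac Tm\partial_{\tilde v}\psi-\tilde v\psi\Big\rangle .
$$

Taking $u$ close to $s$ shows that $\tilde v$ is Maxwellian and independent of $\tilde x$. Then $d\langle\psi(\tilde x)\rangle/ds=0$, so $\tilde x\sim\rho_0$ at all times. Finally,

$$
0=m\frac d{ds}\langle\psi(\tilde x)\tilde v\rangle=\big\langle\psi(\tilde x)\,[\,U_0'(\tilde x)+F-\langle F\rangle\,]\big\rangle .
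$$

Together with the average of Eq. (2), this is Eq. (8) for almost every $s$.

In the model of [6] with $k_3>0$, the $x^2$ terms of Eq. (8) force $\mu=0$, and hence $L=0$. The harmonic model therefore produces the least entropy compatible with its mean motion, while any quartic term creates a positive excess at some time of every non-trivial pulling protocol.

## 5. The least entropy production

### 5.1 An upper bound

From now on $\phi$ is $C^2$ on $[0,t]$. If every particle followed the path $x_0+\theta(s)[M(x_0)-x_0]$, the heat would be $\mathcal W^2\mathcal E[\theta]/2$.

There are two obstacles. The thermal velocities must be kept from spreading the particles without adding heat or entropy. The paths may also cross, because a good $\theta$ need not stay in $[0,1]$.

In Appendix B we overcome both with short pulses of a position-dependent force. They focus the distribution into narrow packets and carry each packet along its own path. The result, at any mass, is

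$$
\Sigma_{\min}\le\frac{\mathcal W^2}{2TC}, \tag{21}
$$

which completes the proof of Eq. (1).

For $C<\infty$ and arbitrary end points, Eq. (18) now places $\sqrt{2\Sigma_{\min}}$ within $2$ of $\mathcal W/\sqrt{TC}$. The upper bound is thus asymptotically exact whenever it is large. For bi-Lipschitz $M$, Eq. (19) gives

$$
\frac{\mathcal W^2}{2TC}-\frac\chi2\le\Sigma_{\min}\le\frac{\mathcal W^2}{2TC}. \tag{22}
$$

For the exponential kernel, Eq. (20) improves this to

$$
\frac{\gamma\mathcal W^2/T-\tau\chi}{t+2\tau}\le\Sigma_{\min}\le\frac{\gamma\mathcal W^2/T}{t+2\tau}. \tag{23}
$$

A translation by $d$ has $\chi=0$. Its cost is exactly $d^2/2TC$, for every shape of $\rho_0$.

### 5.2 Can the bounds be improved?

Fix $C<\infty$ and the end points. For the upper bound, take the exponential kernel with $\gamma=(t+2\tau)/2C$ and let $\tau\to0$. By Eq. (20), $\Sigma_{\min}\to\mathcal W^2/2TC$.

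For the lower bound, take an equilibrium start and any target with $D(\rho_f\|\rho_0)<\infty$. Consider the kernel $1/C+(\gamma/\tau)e^{-|s|/\tau}$, which contains one frozen elastic mode. Its capacity increases to $C$ as $t\to\infty$. In Appendix C we construct protocols for which $\rho_t\to\rho_f$ and $\Sigma\to B_{TC}$.

Hence both sides of Eq. (1) are the best possible in terms of $C$, for every such pair of end points. Vanishing memory reaches the upper side, and permanent memory reaches the lower side. Their difference is the largest saving that the information pump can deliver at a given capacity.

### 5.3 Transport without entropy production?

Equations (1) and (18) give a dichotomy. If $C<\infty$, every change of the position distribution has a strictly positive cost. If $C=\infty$, every such change can be made in time $t$ with arbitrarily small entropy production.

The first case holds if $\phi(s)=\int e^{i\omega s}J(\omega)\,d\omega$ with $J\ge c(1+\omega^2)^{-l}$ for some $l$ and $c>0$. Indeed, let $\psi(s)=\int e^{i\omega s}\hat\psi\,d\omega$ be smooth, compactly supported and equal to one on $[0,t]$. Cauchy–Schwarz gives

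$$
1=\Big(\int\psi\dot\theta\,ds\Big)^2\le\mathcal E[\theta]\int\frac{|\hat\psi|^2}{J}\,d\omega,
$$

and the last integral is finite.

The second case holds, for every $t$, if $\phi$ is analytic on the real line and tends to zero at infinity. The related absence of minimizers for analytic kernels is known from [14]. Suppose that $h$ existed, and extend the noise to all times. The $j$-th derivative of $(h,b_s)$ is bounded by $|h|\,|\phi^{(2j)}(0)|^{1/2}\le c^{j+1}j!$. So $(h,b_s)$ is analytic and equals one for all $s$. But the time average of $b_s$ tends to zero in norm, a contradiction.

Thus an Ohmic bath with a Drude cutoff imposes a speed limit. One with an exponential cutoff, $\phi\propto(1+s^2/\tau^2)^{-1}$, imposes none.

## 6. Concluding Remarks

We have extended the optimal-transport form of the second law to massive particles with memory friction and non-linear forces. The ratio of duration to friction is replaced by twice the capacity of the kernel, and the saving allowed by memory is bounded by a Schrödinger cost. Whether entropy production can be avoided in finite time is decided by the kernel. What distinguishes the pulled harmonic trap of [6] is that it produces no entropy beyond that of its mean motion.

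We have not determined $\Sigma_{\min}$ exactly for a given kernel of finite capacity and a general change of shape. Our upper bound also allows arbitrarily strong forces and leaves the final velocities free. Restricting either may raise the cost, and the lower bounds remain valid under such restrictions.

## Appendix A. A finite bath

Divide $[0,t]$ into $n$ equal steps, and let $\bar s$ be the grid point to the left of $s$. Let $V\subset\mathcal H$ be spanned by the $b_{\bar s}$ and the chosen vectors $g$. Define a random vector $\zeta(0)\in V$ by $(g,\zeta(0))=\sqrt T g$ for all $g\in V$. Its law $G_V$ is Gaussian with covariance $T\,\mathrm{Id}$. Consider

$$
\dot x=v,\qquad m\dot v=F+(b_{\bar s},\zeta),\qquad\dot\zeta=-b_{\bar s}v. \tag{A1}
$$

Eliminating $\zeta$ gives Eq. (2) with $\xi(\bar s)$ and $\phi(\bar s-\bar u)$. The same replacement in Eq. (3) gives $Q_n=\langle|\zeta(t)|^2-|\zeta(0)|^2\rangle/2$.

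The flow (A1) preserves volume, and hence the joint entropy. Therefore

$$
\Sigma_n\equiv S(p_t^n)-S(p_0)+\frac{Q_n}T=D\big(\zeta(t)\,|\,x_t,v_t\,\|\,G_V\big). \tag{A2}
$$

Centering $\zeta(t)$ lowers the right side by exactly $|\langle\zeta(t)\rangle|^2/2T$, where $\langle\zeta(t)\rangle=-\int b_{\bar s}\langle v\rangle ds$. Projecting on the chosen coordinates gives Eqs. (13) and (14) at finite $n$.

To take the limit, set $e=1+x^2+mv^2/2+U$. Our assumptions give $\dot e\le c\sup_{u\le s}e(u)+\xi(\bar s)^2$, and likewise for Eq. (2). The solutions are thus global, and every moment of $\sup e$ is bounded uniformly in $n$.

Since $\xi(\bar s)\to\xi(s)$ in mean square and $F$ is locally Lipschitz, Gronwall's lemma gives uniform convergence of $(x,v)$ in probability, and hence in every $L^p$. The heat, the mean path and the bath coordinates all converge.

Entropy is upper semicontinuous when laws converge weakly together with their second moments, because

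$$
S(p)=\tfrac12\langle x^2+v^2\rangle+\ln2\pi-D(p\|N_1\otimes N_1).
$$

Hence $\Sigma\ge\limsup\Sigma_n$, and in particular $S(p_t)$ is finite. Lower semicontinuity of $D$ now proves Eqs. (13) and (14).

For $F=-U_0'$, the flow (A1) also conserves $mv^2/2+U_0+|\zeta|^2/2$. The Gibbs state is then invariant at every $n$, and so in the limit.

## Appendix B. A protocol for the upper bound

**Cells.** Fix a smooth $\theta$ as in Eq. (5). Partition the line into finitely many intervals $I_j$. Choose points $\alpha_j\in I_j$, strictly increasing targets $\beta_j$ and slopes $r_j>0$, and put

$$
\Gamma(x)=\beta_j+r_j(x-\alpha_j),\qquad x\in I_j .
$$

We require the images $\Gamma(I_j)$ to be at positive distance from each other, which holds for small slopes. Below, $j$ is the index of the cell containing $x_0$. Approximating the monotone map $M$ by step functions, we can make $\alpha_j-x_0$, $\beta_j-M(x_0)$ and $\Gamma(x_0)-\beta_j$ arbitrarily small in mean square. Constants may depend on these choices.

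**Kicks.** Take $n\equiv2\pmod4$, $\epsilon=t/n$ and $\eta=\sqrt\epsilon$. The only external action is a velocity kick $J_i$ at each time $i\epsilon$, $0\le i\le n$. For the moment we let the kicks depend on the label $j$.

Let $A(s)$ be the acceleration due to the bath, with $L^2$ norm $\|A\|$. Put $x_i=x(i\epsilon)$, $x_{-1}=x_0-\epsilon v_0$ and $x_{n+1}=x_n+\epsilon v_t$. Then

$$
x_{i+1}-2x_i+x_{i-1}=\epsilon J_i+e_i,\qquad e_i=\int_0^t(\epsilon-|s-i\epsilon|)_+A(s)\,ds,
$$

with $|e_i|\le\epsilon^{3/2}\|A\|$ and $\sum|e_i|\le c\epsilon\|A\|$.

Choose reference points $X_{-1}=X_0=\alpha_j$ and $X_n=X_{n+1}=\beta_j$. For $0<i<n$, take

$$
X_i=\alpha_j+\theta(i\epsilon)(\beta_j-\alpha_j)+O(\eta^{1/2}),
$$

with the corrections chosen so that different labels are at least $3\eta^{1/2}$ apart at each $i$. With $\delta_i=x_i-X_i$, we set

$$
\epsilon J_i=X_{i+1}-2X_i+X_{i-1}+(g_i-2)\delta_i .
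$$

Then $\delta_{i+1}+\delta_{i-1}=g_i\delta_i+e_i$. We choose

$$
g_0=1+\eta,\qquad g_1=\frac1\eta,\qquad g_{n-1}=\frac{r_j}\eta,\qquad g_n=1+\frac\eta{r_j},
$$

and $g_i=0$ otherwise. The first two kicks focus the cell:

$$
\delta_1=\eta\delta_0+\epsilon v_0+e_0,\qquad\delta_2=\eta v_0+e_0/\eta+e_1 .
$$

The middle kicks give $\delta_{i+1}=-\delta_{i-1}+e_i$. Hence

$$
|\delta_i|\le c\eta(|\delta_0|+|v_0|)+c\epsilon\|A\|\qquad(0<i<n), \tag{B1}
$$

and $(\delta_{n-2},\delta_{n-1})=(-\delta_2,\delta_1)+O(\epsilon\|A\|)$. The last two kicks give

$$
\delta_n=\frac{r_j}{\eta}\delta_{n-1}-\delta_{n-2}+e_{n-1},\qquad \epsilon v_t=\frac\eta{r_j}(e_{n-1}-\delta_{n-2})+e_n,
$$

that is,

$$
x_t=\Gamma(x_0)+O\big(\eta(|v_0|+\|A\|)\big),\qquad v_t=\frac{v_0}{r_j}+O(\eta\|A\|). \tag{B2}
$$

Since $\phi$ is Lipschitz, $\xi$ has continuous paths, and $\Xi=1+|x_0|+|v_0|+\sup|\xi|$ has all moments. Integrating the friction by parts gives $\|A\|\le c(\sup|\xi|+\sup|x|)$. Equations (B1) and (B2) give $\sup|x|\le c\Xi+c\eta\|A\|$. Thus $\|A\|\le c\Xi$ for small $\eta$.

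**Entropy.** By Eq. (B2), the final state converges in mean square to $(\Gamma(x_0),v_0/r_j)$. This map is injective and preserves area. Upper semicontinuity therefore gives $\limsup S(p_t)\le S(p_0)$.

**Heat.** Two integrations by parts write $\mathcal E[x]$ as the integral of $x(s)x(u)$ against a finite signed measure on $[0,t]^2$. The cusp contributes a term on the diagonal. So $\mathcal E$ is continuous under bounded pointwise convergence. The limiting path follows $\theta$, with one jump at each end, and

$$
\langle\mathcal E[x]\rangle\to\Big\langle\Big|(\alpha_j-x_0)b_0+(\beta_j-\alpha_j)\int b_s\dot\theta\,ds+(\Gamma(x_0)-\beta_j)b_t\Big|^2\Big\rangle. \tag{B3}
$$

For the noise term, write $x=x^0+x^1$, where $x^0$ is the solution with $\xi=0$. Independence gives $\langle\int\xi\,dx^0\rangle=0$.

The part $x^1$ solves the same linear problem with $X_i=x_0=v_0=0$. By Eqs. (B1) and (B2), its supremum is at most $c\eta\sup|\xi|$ and its total variation is at most $c\sup|\xi|$. Approximating $\xi$ uniformly by smooth functions shows that $\int\xi\,dx^1\to0$. Its mean tends to zero by dominated convergence.

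**Removing the label.** On the event $\Xi\le\eta^{-1/4}$, we have $|\delta_i|<\eta^{1/2}$ for $0<i<n$, and $x_n$ is close to $\Gamma(I_j)$. The label can then be read from the position at every kick. Crossings between kicks are harmless, since no external force acts there.

We may therefore take $J_i$ to be a compactly supported function of $x$ alone, bounded by a power of $1/\epsilon$, without changing the motion on this event. Off the event, the velocities are bounded by $\Xi$ times a power of $1/\epsilon$, while the probability decays faster than any power of $\epsilon$. The limits of the heat and of the final state are unchanged.

**Removing the kicks.** At fixed $\epsilon$, smooth the finitely many discontinuities of the $J_i$. Replace each kick by the force $mJ_i(x)/\epsilon'$, acting for a time $\epsilon'$ inside $[0,t]$. These are admissible protocols. As $\epsilon'\to0$ and the smoothing is removed, the paths converge almost surely, with velocities bounded by $c_\epsilon\Xi$. The heat and the final state converge as well.

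Along a diagonal sequence, $\limsup\Sigma$ is at most the right side of Eq. (B3) divided by $2T$. Refining the cells turns this into $\mathcal W^2\mathcal E[\theta]/2T$, with $\rho_t\to\rho_f$. The infimum over $\theta$ is Eq. (21), including the case $C=\infty$.

## Appendix C. Reaching the lower bound

We use the kernel $1/C+(\gamma/\tau)e^{-|s|/\tau}$. Its constant part exerts the force $-(x-w)/C$, where $w$ is constant in time and $w-x_0\sim N_{TC}$ is independent of the initial state. Let $\pi_0$ be the law of $(x_0,w)$. For a smooth, compactly supported $V(x)$, define

$$
\pi_V=\pi_0\,\frac{e^{-V(x)}}{Z_V(w)},\qquad Z_V(w)=\langle e^{-V(x_0)}\,|\,w\rangle .
$$

**A slow protocol.** Raise the potential from $U_0$ to $U_0+TV$ in $n$ equal jumps, waiting a time $t/n$ after each one. With $W$ the work, the first law gives

$$
\Sigma+D(p_t\|p_0)=\langle W\rangle/T-\langle V(x_t)\rangle .
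$$

Given $w$, the variables $(x,v,Z)$ form a diffusion during each wait, with a positive invariant Gibbs density $p^{\rm eq}$. It satisfies Hörmander's bracket condition, so it has a transition density and its invariant densities are smooth [22]. If $p$ is invariant, so is $(p-cp^{\rm eq})_+$ for every $c$. Smoothness of all these functions forces $p=p^{\rm eq}$.

A continuous Markov semigroup with a transition density and a unique, positive invariant density converges to that density in $L^1$ [23]. We may thus let $t\to\infty$ and then $n\to\infty$. The law of $(x_t,w)$ tends to $\pi_V$, and

$$
\frac{\langle W\rangle}T\to\int_0^1\pi_{uV}(V)\,du=-\langle\ln Z_V\rangle .
$$

Consequently

$$
\limsup\big[\Sigma+D(\rho_t\|\rho_0)\big]\le D(\pi_V\|\pi_0). \tag{C1}
$$

**Choice of $V$.** Take a pair $(X,Y)$ of finite cost in Eq. (15), and let $\pi_*$ be the law of $(X,X+Y)$. Then

$$
D_*\equiv D(\pi_*\|\pi_0)=D(Y|X\,\|\,N_{TC})+D(\rho_f\|\rho_0).
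$$

Let $V_1,V_2,\dots$ be test functions that are dense among the continuous functions vanishing at infinity. For $u\in\mathbb R^l$, put $V=\sum_{i\le l}u_iV_i$ and

$$
\Psi(u)=-\langle\ln Z_V\rangle-\rho_f(V)-\frac{|u|^2}{2l}=D_*-D(\pi_*\|\pi_V)-\frac{|u|^2}{2l}.
$$

The second form shows that $\Psi$ has a maximum. There $\Psi\ge\Psi(0)=0$, so $|u|^2\le2lD_*$. Stationarity gives $\pi_V(V_i)-\rho_f(V_i)=u_i/l$. Hence

$$
|\pi_V(V_i)-\rho_f(V_i)|\le\sqrt{2D_*/l},\qquad D(\pi_V\|\pi_0)=\Psi(u)-\frac{|u|^2}{2l}\le D_* .
$$

As $l\to\infty$, the $x$-marginal of $\pi_V$ tends weakly to $\rho_f$. Along a diagonal sequence, Eq. (C1) and lower semicontinuity of $D(\cdot\|\rho_0)$ give $\limsup\Sigma\le D(Y|X\,\|\,N_{TC})$. Optimizing the pair gives $\limsup\Sigma\le B_{TC}$.

Finally, $B_a$ does not increase with $a$, as one sees by adding an independent Gaussian to $Y$. Our kernels have capacity below $C$, so section 4.2 gives $\liminf\Sigma\ge B_{TC}$. Thus $\Sigma\to B_{TC}$.

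## References

1. C. Jarzynski, Phys. Rev. Lett. **78**, 2690 (1997).
2. T. Speck and U. Seifert, J. Stat. Mech. L09002 (2007).
3. T. Ohkuma and T. Ohta, J. Stat. Mech. P10010 (2007).
4. E. Aurell, K. Gawędzki, C. Mejía-Monasterio, R. Mohayaee and P. Muratore-Ginanneschi, J. Stat. Phys. **147**, 487 (2012).
5. A. Dechant and Y. Sakurai, arXiv:1912.08405.
6. J. Martins, L. Defaveri, D. O. Soares-Pinto, S. M. Duarte Queirós and W. A. M. Morgado, arXiv:2009.14290.
7. T. Mai and A. Dhar, Phys. Rev. E **75**, 061101 (2007).
8. I. Di Terlizzi, F. Ritort and M. Baiesi, J. Stat. Phys. **181**, 1609 (2020).
9. O. Paredes-Altuve, E. Medina and P. J. Colmenares, Phys. Rev. E **94**, 062111 (2016).
10. S. A. M. Loos, S. Monter, F. Ginot and C. Bechinger, Phys. Rev. X **14**, 021032 (2024).
11. K. Funo, T. V. Vu and K. Saito, arXiv:2604.25245.
12. A. Dechant and K. Kanazawa, arXiv:2604.25095.
13. U. Grenander, Ark. Mat. **1**, 195 (1950).
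14. J. Gatheral, A. Schied and A. Slynko, Math. Finance **22**, 445 (2012).
15. D. Guéry-Odelin et al., Rev. Mod. Phys. **91**, 045001 (2019).
16. M. Esposito, K. Lindenberg and C. Van den Broeck, New J. Phys. **12**, 013013 (2010).
17. P. Strasberg and M. Esposito, Phys. Rev. E **95**, 062101 (2017).
18. C. Léonard, Discrete Contin. Dyn. Syst. **34**, 1533 (2014).
19. M. Talagrand, Geom. Funct. Anal. **6**, 587 (1996).
20. Z. Goldfeld and K. Greenewald, *Gaussian-smoothed optimal transport: metric structure and statistical efficiency*, Proc. AISTATS (2020).
21. P. Strasberg, G. Schaller, T. Brandes and M. Esposito, Phys. Rev. X **7**, 021003 (2017).
22. L. Hörmander, Acta Math. **119**, 147 (1967).
23. K. Pichór and R. Rudnicki, J. Math. Anal. Appl. **249**, 668 (2000).
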